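\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[stochastic acoustic and elastic scattering]{A short proof of
well-posedness for stochastic acoustic and elastic scattering problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R60, 35J05, 35B65, 60G15}

\keywords{Helmholtz equation, Navier equation, rough Gaussian media,
analytic Fredholm theorem, zero-one law}

\begin{abstract}
We give a short proof of the theorems of Li and Wang on the well-posedness and
regularity of acoustic and elastic scattering in rough Gaussian media. Unique
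continuation is replaced by a zero-one argument: the probability $p$ that the
Lippmann--Schwinger operator is singular satisfies $p\le p^2$ and $p<1$. The
whole stated range of Sobolev exponents is obtained, except for a subrange
concerning point sources in three dimensions, where we show that the original
assertion is false and give the sharp correction.
\end{abstract}

\maketitle

\section{Introduction}

When the fine structure of a material or an emitter is unknown, it is commonly
modeled by a random field. The realizations of such a field need not be
functions, and then even the solvability of the wave equation requires an
argument. We consider this question for two time-harmonic models in $\R^d$,
$d\in\{2,3\}$, at an arbitrary fixed wavenumber $k>0$.

In the acoustic model, a source $f$ in a medium $\rho$ produces a pressure $u$
with
\begin{equation}\label{eq:H}
\Delta u+k^2(1+\rho)u=f\quad\text{in }\R^d.
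\end{equation}
Both $\rho$ and $f$ have compact support, so $u$ is smooth for large $|x|$.
It is called radiating if, uniformly in the direction of $x$,
\begin{equation}\label{eq:RCH}
\partial_{|x|}u-{\rm i}ku=o\big(|x|^{-\frac{d-1}2}\big),\quad |x|\to\infty.
\end{equation}

In the elastic model, the medium is a real $d\times d$ matrix $\bm M$ and the
displacement obeys
\begin{equation}\label{eq:E}
\Delta^*\bm u+k^2(\bm I+\bm M)\bm u=\bm f\quad\text{in }\R^d,
\end{equation}
where $\Delta^*=\mu\Delta+(\lambda+\mu)\nabla\nabla\cdot$ with $\mu>0$ and
$\lambda+2\mu>0$. Put $\kappa_{\rm p}=k/\sqrt{\lambda+2\mu}$,
$\kappa_{\rm s}=k/\sqrt\mu$,
$\bm u_{\rm p}=-\kappa_{\rm p}^{-2}\nabla\nabla\cdot\bm u$ and
$\bm u_{\rm s}=\bm u-\bm u_{\rm p}$. Here radiating means that
\begin{equation}\label{eq:RCE}
\partial_{|x|}\bm u_j-{\rm i}\kappa_j\bm u_j
=o\big(|x|^{-\frac{d-1}2}\big),\quad |x|\to\infty,\quad j={\rm p},{\rm s}.
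\end{equation}

Li and Wang \cite[Theorems 3.5 and 4.4]{LW} treated both problems for
microlocally isotropic Gaussian media, a class studied in \cite{LPS08}. Their
proof combines the Fredholm alternative with a unique continuation principle,
which rests on a long estimate of a Faddeev-type multiplier. The elastic papers
\cite{LLW20,LLW21} take their uniqueness from \cite{LW}. Deterministic results
for rough scalar potentials also go through unique continuation, by Carleman
estimates in \cite{CG20} and, for coefficients rougher than ours, by
paraproducts and Faddeev-type estimates in the recent work \cite{LZ26}. A
Neumann series suffices when $k$ is large and the potential does not depend on
$k$ \cite{CHL19,LLM,WXZ}, but that does not cover \eqref{eq:H} or \eqref{eq:E}.

Our aim is to prove the theorems of \cite{LW} without unique continuation. We
keep the usual reduction to the Lippmann--Schwinger equation. Its compact
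operator depends linearly on the medium, and is therefore itself a centered
Gaussian random variable. This alone forces almost sure solvability
(Lemma \ref{lm:key}). The only estimates left to prove are elementary bounds in
$L^2$-based Sobolev spaces, and they are the same for both models.

The rotation of two independent copies in Lemma \ref{lm:key} is Fernique's
device \cite{F75}, and the lemma is a variant of the classical Gaussian
zero-one laws \cite{K70,B98}. Using analyticity in random parameters to obtain
invertibility is also a familiar idea; see, e.g., \cite{S08}. We claim no
novelty for these principles, but we know of no earlier use of them for the
present problems.

Two comments on the statements are needed. First, for a point source in $\R^3$,
the range in \cite{LW} includes spaces that do not contain the fundamental
solution. We prove that there is no solution in those spaces, and that the
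scattered field does belong to them. Second, the theorems concern a given $k$,
as do those of \cite{LW}, and our null set may depend on $k$. The acoustic
argument of \cite{LW} works realization by realization, so we add a short
appendix that removes this dependence for \eqref{eq:H}. It is not used
elsewhere, and we make no such claim for \eqref{eq:E}.

Section 2 contains the facts on Sobolev spaces and Gaussian fields. The acoustic
theorem is proved in Section 3 and the elastic theorem in Section 4.

\section{Preliminaries}

Throughout, $B$ is a closed ball centered at the origin that contains the
supports of the random fields, and $\chi\in C_0^\infty(\R^d)$ is a real radial
function equal to $1$ near $B$. The pairing $\langle\cdot,\cdot\rangle$ is
bilinear, and $\lesssim$ means inequality up to a constant factor. Spaces of
vectors and matrices are defined entry by entry.

\subsection{Sobolev spaces}

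Let $\jp\xi=(1+|\xi|^2)^{1/2}$, and let $H^s=H^s(\R^d)$ have the norm
$\|u\|_s=\|\jp\xi^s\hat u\|_{L^2}$. For $0<\gamma<1$ and $2<q<\infty$, let
$W^{\gamma,q}$ be the Sobolev--Slobodeckij space. It enters only through the
standard embeddings (cf. \cite[Sections 2.7.1 and 3.3.1]{T83})
\begin{align}
H^t_{loc}\subset W^{\gamma,q}_{loc}\subset H^s_{loc}
&\quad\text{if } s<\gamma\text{ and }t>\gamma+\tfrac d2-\tfrac dq,
\label{eq:emb}\\
W^{\gamma,q}_{loc}(\R^3)\subset L^3_{loc}(\R^3)
&\quad\text{if }\gamma\ge\tfrac3q-1.\label{eq:emb3}
\end{align}
We also need a classical product rule, whose proof we recall.

\begin{lemma}\label{lm:prod}
If $0\le s\le\min(\alpha,\beta)$ and $\alpha+\beta>s+\frac d2$, then
$\|uv\|_s\lesssim\|u\|_\alpha\|v\|_\beta$.
\end{lemma}

\begin{proof}
Since $\jp\xi\le2\max(\jp\eta,\jp{\xi-\eta})$, we have
\[
\jp\xi^s\jp\eta^{-\alpha}\jp{\xi-\eta}^{-\beta}
\le2^s\min(\jp\eta,\jp{\xi-\eta})^{s-\alpha-\beta}.
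\]
The right side is bounded in $L^2(d\eta)$ uniformly in $\xi$. By the
Cauchy--Schwarz inequality,
\[
\jp\xi^{2s}|\hat u*\hat v(\xi)|^2\lesssim
\int\jp\eta^{2\alpha}|\hat u(\eta)|^2
\jp{\xi-\eta}^{2\beta}|\hat v(\xi-\eta)|^2d\eta,
\]
and it remains to integrate in $\xi$.
\end{proof}

For $s>0$, let $X_s$ be the real separable Hilbert space of real distributions
in $H^{-s}$ supported in $B$. For $\rho\in X_s$ and $u\in H^s_{loc}$, the formula
\begin{equation}\label{eq:prod}
\langle\rho u,\varphi\rangle:=\langle\rho,\chi u\varphi\rangle,
\quad\varphi\in C_0^\infty(\R^d),
\end{equation}
defines a distribution supported in $B$, and $\rho u=\rho(\chi u)$. This is the
unique continuous extension of multiplication by smooth $u$. Hence it does not
depend on $s$ or $\chi$, and it agrees with the product used in \cite{LW}.

\subsection{Microlocally isotropic generalized Gaussian random fields}

A real random distribution $\rho=(\rho_1,\dots,\rho_N)$ is a centered Gaussian
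field if $\sum_j\langle\rho_j,\varphi_j\rangle$ is a centered, possibly
degenerate, Gaussian variable for all real test functions $\varphi_j$. The
covariance operator $Q_j$ of $\rho_j$ is given by
$\langle Q_j\varphi,\psi\rangle
=\mathbb E[\langle\rho_j,\varphi\rangle\langle\rho_j,\psi\rangle]$.

\begin{definition}
Such a field is microlocally isotropic of order $-m$ in a bounded domain $D$ if
it is almost surely supported in $\overline D$ and each $Q_j$ is a classical
pseudo-differential operator of order $-m$ with principal symbol
$\phi_j(x)|\xi|^{-m}$, where $0\le\phi_j\in C_0^\infty(D)$.
\end{definition}

Only the order matters below. An operator of order $-m$ is continuous from
$H^{-m/2}_{comp}$ to $H^{m/2}_{loc}$ (cf. \cite[Section 18.1]{H85}), so that
\begin{equation}\label{eq:var}
\mathbb E|\langle\rho_j,\chi\varphi\rangle|^2
\lesssim\|\chi\varphi\|_{-m/2}^2,\quad\varphi\in C^\infty(\R^d).
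\end{equation}
A random element of a real separable Hilbert space is called centered Gaussian
if every continuous linear functional of it is a centered Gaussian variable.

\begin{lemma}\label{lm:reg}
Let $\rho$ be microlocally isotropic of order $-m$ with $0\le m\le d$, and let
$s>\frac{d-m}2$. Then $\rho\in X_s$ almost surely, and $\rho$ is a centered
Gaussian element of $X_s$.
\end{lemma}

\begin{proof}
Take $\varphi(x)=e^{-{\rm i}x\cdot\xi}$ in \eqref{eq:var}. Since
$\jp\xi\le2\jp\eta\jp{\xi+\eta}$,
\[
\mathbb E|\hat\rho(\xi)|^2\lesssim
\int\jp\eta^{-m}|\hat\chi(\xi+\eta)|^2d\eta\lesssim\jp\xi^{-m}.
\]
Thus $\mathbb E\|\rho\|_{-s}^2\lesssim\int\jp\xi^{-2s-m}d\xi<\infty$. As
$C_0^\infty$ is dense in $H^s$, each continuous functional on $X_s$ is a
pointwise limit of pairings with test functions. Its value at $\rho$ is
therefore a centered Gaussian variable. By separability, $\rho$ is also Borel
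measurable.
\end{proof}

The next lemma takes the place of unique continuation. It uses the analytic
Fredholm theorem \cite[Theorem VI.14]{RS80}: if $A(z)$, $z\in\mathbb C$, is an
entire family of compact operators on a separable Hilbert space and $I-A(z)$ is
invertible for one $z$, then it is invertible for all $z$ outside a discrete
set.

\begin{lemma}\label{lm:key}
Let $V$ be a centered Gaussian element of a real separable Hilbert space $X$.
Let $x\mapsto T_x$ be a bounded real-linear map from $X$ into the compact
operators on a complex separable Hilbert space. Then $I-T_V$ is almost surely
invertible.
\end{lemma}

\begin{proof}
The set $Z=\{x\in X:I-T_x\text{ is not invertible}\}$ is closed and does not
contain $0$. Choose $\epsilon>0$ with $\|x\|\ge2\epsilon$ on $Z$, and put
$p=\mathbb P(V\in Z)$. Let $V'$ be an independent copy of $V$. For every real
$\theta$,
\[
V_\theta:=V\cos\theta+V'\sin\theta
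\]
is centered Gaussian with the covariance of $V$, so it has the law of $V$.

By separability, some open ball of radius $\epsilon$ contains $V$ with positive
probability. With positive probability it contains both $V$ and $V'$, and then
$V_{-\pi/4}=(V-V')/\sqrt2\notin Z$. Hence $p<1$.

If $V\notin Z$ or $V'\notin Z$, the entire family
$I-T_V\cos z-T_{V'}\sin z$ is invertible at $z=0$ or at $z=\pi/2$. Then
$V_\theta\notin Z$ for almost every real $\theta$. So in all cases
\[
\frac1{2\pi}\int_0^{2\pi}\mathbf 1_Z(V_\theta)\,d\theta
\le\mathbf 1_Z(V)\,\mathbf 1_Z(V').
\]
Taking expectations gives $p\le p^2$. Therefore $p=0$.
\end{proof}

\section{The acoustic scattering problem}

We work under the hypotheses of \cite{LW}. The medium and the source need not
be independent.

\begin{assumption}\label{as:rho}
The medium $\rho$ is a scalar centered Gaussian field, microlocally isotropic of
order $-m_\rho$ in a bounded domain, with $d-1<m_\rho\le d$.
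\end{assumption}

\begin{assumption}\label{as:f}
One of the following holds.
\begin{itemize}
\item[(i)] The source $f$ is a field of the same kind, of order $-m_f$ with
$d-1<m_f\le d$. In this case $m:=\min(m_\rho,m_f)$.
\item[(ii)] $f=-\delta(\cdot-y)a$ with $y\in\R^d$ and $a\in\R$. In this case
$m:=m_\rho$.
\end{itemize}
\end{assumption}

\subsection{The Lippmann--Schwinger equation}

Let $L=\Delta+k^2$. The radiating solution of $L\Phi=-\delta$ is
\[
\Phi(x)=\Phi_k(x)=\frac{\rm i}4H_0^{(1)}(k|x|)\quad(d=2),\qquad
\Phi(x)=\Phi_k(x)=\frac{e^{{\rm i}k|x|}}{4\pi|x|}\quad(d=3).
\]
We use only three properties of $L$ and $\Phi$.
\begin{itemize}
\item[(G1)] For each compactly supported distribution $g$, the only radiating
solution of $Lu=-g$ is $u=\Phi*g$.
\item[(G2)] If $\zeta\in C_0^\infty$ equals $1$ near $0$, then
$|\widehat{\zeta\Phi}(\xi)|\lesssim\jp\xi^{-2}$.
\item[(G3)] If $d=3$, then $|a|/|x|\lesssim|\Phi(x)a|$ for small $|x|$.
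\end{itemize}
Property (G1) is the classical theory of the free equation: all derivatives of
$\Phi(\cdot-z)$ radiate, locally uniformly in $z$, and a radiating solution of
$Lu=0$ in all of $\R^d$ is smooth and vanishes by Green's representation formula
(cf. \cite[Chapters 2 and 3]{CK13}). For (G2), note that $\widehat{\zeta\Phi}$
is continuous, and that $(k^2-|\xi|^2)\widehat{\zeta\Phi}$ is bounded because
$L(\zeta\Phi)+\delta\in C_0^\infty$. Property (G3) is evident.

Let $\psi\in C_0^\infty$, and let $g$ be supported in a fixed compact set. Then
$\psi(\Phi*g)=\psi((\zeta\Phi)*g)$ when $\zeta=1$ on a large enough ball, so
(G2) gives
\begin{equation}\label{eq:gain}
\|\psi(\Phi*g)\|_t\lesssim\|g\|_{t-2},\quad t\in\R.
\end{equation}
In particular, since $\delta\in H^{t-2}$ for $t<2-\frac d2$, the incident field
of a point source satisfies
\begin{equation}\label{eq:inc}
u^{\rm in}:=\Phi(\cdot-y)a\in H^t_{loc}\quad\text{for all }t<2-\tfrac d2.
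\end{equation}

Let $\rho\in X_s$. By (G1), a function $u\in H^s_{loc}$ solves
\eqref{eq:H}--\eqref{eq:RCH} if and only if it solves the Lippmann--Schwinger
equation
\begin{equation}\label{eq:LS}
u=K_\rho u-\Phi*f,\qquad K_\rho u:=k^2\,\Phi*(\rho u).
\end{equation}

\begin{lemma}\label{lm:K}
Let $0<s<\frac12$ and $\tau:=2-\frac d2-s$, so that $\tau>0$.
\begin{itemize}
\item[(i)] If $\rho\in X_s$, $r\ge s$, $t<r+\tau$ and $t\le2-s$, then $K_\rho$
maps $H^r_{loc}$ into $H^t_{loc}$.
\item[(ii)] The map $\rho\mapsto\chi K_\rho$ is bounded and real-linear from
$X_s$ into the compact operators on $H^s$.
\end{itemize}
\end{lemma}

\begin{proof}
Under the conditions in (i), Lemma \ref{lm:prod} applies with $\alpha=r$ and
$\beta=2-t$. By \eqref{eq:prod} and duality, it gives
$\|\rho u\|_{t-2}\lesssim\|\rho\|_{-s}\|\chi u\|_r$. Then \eqref{eq:gain} yields
\[
\|\psi K_\rho u\|_t\lesssim\|\rho\|_{-s}\|\chi u\|_r
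\]
for each $\psi\in C_0^\infty$, which proves (i). For (ii), take $\psi=\chi$,
$r=s$ and $t=s+\tau/2$. As $t>s$, a bounded set in $H^t$ with supports in a
fixed compact set is relatively compact in $H^s$.
\end{proof}

\begin{theorem}\label{tm:LS}
Let Assumption \ref{as:rho} hold and let $\frac{d-m_\rho}2<s<\frac12$. Almost
surely, \eqref{eq:LS} has exactly one solution $u\in H^s_{loc}$ for every
compactly supported $f\in H^{s-2}$. Moreover,
\begin{itemize}
\item[(i)] if $f\in H^{-s}$, then $u\in H^{2-s}_{loc}$;
\item[(ii)] if $f=-\delta(\cdot-y)a$, then $u-u^{\rm in}\in H^t_{loc}$ for all
$t<4-d-s$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemmas \ref{lm:reg}, \ref{lm:key} and \ref{lm:K}(ii), the operator
$I-\chi K_\rho$ is almost surely invertible on $H^s$. Fix such a realization.
By \eqref{eq:gain} we may define
\[
w=-(I-\chi K_\rho)^{-1}\big(\chi(\Phi*f)\big)\in H^s,\qquad
u=K_\rho w-\Phi*f\in H^s_{loc}.
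\]
Then $\chi u=w$, so $K_\rho u=K_\rho w$ and $u$ solves \eqref{eq:LS}. If
$u\in H^s_{loc}$ solves \eqref{eq:LS} with $f=0$, then
$(I-\chi K_\rho)(\chi u)=0$. Hence $\chi u=0$ and $u=K_\rho(\chi u)=0$.

In case (i) we have $\Phi*f\in H^{2-s}_{loc}$. By \eqref{eq:LS} and Lemma
\ref{lm:K}(i), if $u\in H^r_{loc}$ with $r\ge s$, then $u\in H^t_{loc}$ with
$t=\min(r+\tau/2,2-s)$. Finitely many steps lead to $2-s$.

In case (ii), Lemma \ref{lm:K}(i) and \eqref{eq:inc} show that
$u=K_\rho u+u^{\rm in}\in H^r_{loc}$ for all $r<s+\tau=2-\frac d2$. A second
application gives $K_\rho u\in H^t_{loc}$ for all
$t<2-\frac d2+\tau=4-d-s$.
\end{proof}

\subsection{Well-posedness}

The range of exponents in \cite{LW} is
\begin{equation}\label{eq:range}
2<q<\frac{2d}{3d-2-2m},\qquad
\frac{d-m}2<\gamma<\Big(\frac1q-\frac12\Big)\frac d2+\frac12,
\end{equation}
where the upper bound on $q$ is $\infty$ if $d=m=2$. The case that needs
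correction is
\begin{equation}\label{eq:exc}
d=3,\qquad\text{the source is a nonzero point source},\qquad
\gamma\ge\frac3q-1.
\end{equation}

\begin{theorem}\label{tm:H}
Let $k>0$, and let Assumptions \ref{as:rho} and \ref{as:f} hold. Almost surely,
the following is true for all $(\gamma,q)$ satisfying \eqref{eq:range}.
\begin{itemize}
\item[(a)] The problem \eqref{eq:H}--\eqref{eq:RCH} is well defined in the sense
of distributions for $u\in W^{\gamma,q}_{loc}(\R^d)$. Unless \eqref{eq:exc}
holds, it has exactly one solution in this space.
\item[(b)] For every point source, it has exactly one solution with
$u-u^{\rm in}\in W^{\gamma,q}_{loc}(\R^d)$.
\item[(c)] If \eqref{eq:exc} holds, it has no solution in
$W^{\gamma,q}_{loc}(\R^3)$.
\end{itemize}
\end{theorem}

\begin{proof}
Discard a null set so that, for every rational $s\in(\frac{d-m}2,\frac12)$, we
have $\rho\in X_s$, the conclusions of Theorem \ref{tm:LS} hold, and a random
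source lies in $H^{-s}$ (Lemma \ref{lm:reg}). Given $(\gamma,q)$, choose a
rational $s\in(\frac{d-m}2,\gamma)$. The upper bound on $\gamma$ in
\eqref{eq:range} implies $\gamma<\frac12$ and can be written as
$\gamma+\frac d2-\frac dq<1-\gamma$. Thus \eqref{eq:emb} gives
\begin{equation}\label{eq:sand}
H^{1-\gamma}_{loc}\subset W^{\gamma,q}_{loc}\subset H^s_{loc}.
\end{equation}

By the second inclusion and \eqref{eq:inc}, both $W^{\gamma,q}_{loc}$ and
$u^{\rm in}+W^{\gamma,q}_{loc}$ lie in $H^s_{loc}$. So the problem is well
defined on these classes, and its only possible solution is the function $u$ of
Theorem \ref{tm:LS}.

For a random source, $u\in H^{2-s}_{loc}\subset W^{\gamma,q}_{loc}$ by
\eqref{eq:sand}. For a point source, $1-\gamma<4-d-s$, so
$u-u^{\rm in}\in W^{\gamma,q}_{loc}$. This proves (b), and it remains to decide
whether $u^{\rm in}\in W^{\gamma,q}_{loc}$.

By \eqref{eq:inc} and \eqref{eq:emb}, this is so if
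$\gamma+\frac d2-\frac dq<2-\frac d2$. The inequality always holds for $d=2$,
and for $d=3$ it reads $\gamma<\frac3q-1$. The case $a=0$ is trivial, so (a)
follows. Under \eqref{eq:exc}, (G3) shows that $u^{\rm in}\notin L^3_{loc}$, and
\eqref{eq:emb3} gives (c).
\end{proof}

\begin{remark}
The case \eqref{eq:exc} does occur within \eqref{eq:range}, for instance with
$m=3$, $q=4$ and $\gamma=\frac1{10}$. The discrepancy with \cite{LW} comes from
the embedding $W^{1,p'}_{loc}(\R^3)\subset W^{\gamma,q}_{loc}(\R^3)$ with
$p'<\frac32$, used in the proof of Theorem 3.4 there. It requires
$\gamma<\frac3q-1$.
\end{remark}

\section{The elastic scattering problem}

The hypotheses are again those of \cite{LW}. In particular, $\bm M$ need not be
symmetric, and its entries may be correlated.

\begin{assumption}\label{as:M}
The medium $\bm M$ is an $\R^{d\times d}$-valued centered Gaussian field,
microlocally isotropic of order $-m_{\bm M}$ in a bounded domain, with
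$d-1<m_{\bm M}\le d$.
\end{assumption}

\begin{assumption}\label{as:f2}
One of the following holds.
\begin{itemize}
\item[(i)] The source $\bm f$ is an $\R^d$-valued field of the same kind, of
order $-m_{\bm f}$ with $d-1<m_{\bm f}\le d$. In this case
$m:=\min(m_{\bm M},m_{\bm f})$.
\item[(ii)] $\bm f=-\delta(\cdot-y)\bm a$ with $y,\bm a\in\R^d$. In this case
$m:=m_{\bm M}$.
\end{itemize}
\end{assumption}

\subsection{The Lippmann--Schwinger equation}

Now let $L=\Delta^*+k^2$. Kupradze's tensor
\[
\bm\Phi=\frac1\mu\Phi_{\kappa_{\rm s}}\bm I
+\frac1{k^2}\nabla\nabla^\top(\Phi_{\kappa_{\rm s}}-\Phi_{\kappa_{\rm p}})
\]
satisfies $L\bm\Phi=-\delta\bm I$, and the counterpart of \eqref{eq:LS} is
\begin{equation}\label{eq:LS2}
\bm u=K_{\bm M}\bm u-\bm\Phi*\bm f,\qquad
K_{\bm M}\bm u:=k^2\,\bm\Phi*(\bm M\bm u).
\end{equation}

\begin{lemma}\label{lm:G}
The operator $L$ and the tensor $\bm\Phi$ satisfy {\rm(G1)--(G3)}.
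\end{lemma}

\begin{proof}
(G1) Outside the support of $\bm g$, the two parts of $\bm u=\bm\Phi*\bm g$ are
\[
\bm u_{\rm p}=-k^{-2}\,\Phi_{\kappa_{\rm p}}*\nabla\nabla\cdot\bm g,\qquad
\bm u_{\rm s}=\Phi_{\kappa_{\rm s}}*
(\mu^{-1}\bm g+k^{-2}\nabla\nabla\cdot\bm g).
\]
They radiate by the scalar (G1). For uniqueness, let $\bm u$ be radiating with
$L\bm u=0$ in $\R^d$. Applying $\nabla\nabla\cdot$ gives
$(\Delta+\kappa_{\rm p}^2)\bm u_{\rm p}=0$, so $\bm u_{\rm p}=0$ by the scalar
(G1). The equation then becomes $(\Delta+\kappa_{\rm s}^2)\bm u_{\rm s}=0$, so
$\bm u_{\rm s}=0$ too.

(G2) We have $L(\zeta\bm\Phi)+\delta\bm I\in C_0^\infty$. The symbol of $L$ is a
symmetric matrix with eigenvalues $k^2-\mu|\xi|^2$ and
$k^2-(\lambda+2\mu)|\xi|^2$, so its inverse is $O(|\xi|^{-2})$ at infinity.

(G3) Let $d=3$ and $\bm P=xx^\top/|x|^2$. Expanding the exponentials at $x=0$
gives
\[
8\pi|x|\,\bm\Phi(x)=\frac2\mu\bm P
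+\Big(\frac1\mu+\frac1{\lambda+2\mu}\Big)(\bm I-\bm P)+O(|x|),
\]
and the leading matrix is at least $\mu^{-1}\bm I$.
\end{proof}

\subsection{Well-posedness}

\begin{theorem}\label{tm:E}
Let $k>0$, and let Assumptions \ref{as:M} and \ref{as:f2} hold. Almost surely,
for all $(\gamma,q)$ satisfying \eqref{eq:range}, assertions {\rm(a)--(c)} of
Theorem \ref{tm:H} hold for the problem \eqref{eq:E}--\eqref{eq:RCE} in
$W^{\gamma,q}_{loc}(\R^d)^d$, with $\bm u^{\rm in}=\bm\Phi(\cdot-y)\bm a$.
\end{theorem}

\begin{proof}
By Lemma \ref{lm:G}, the problem is equivalent to \eqref{eq:LS2}, and
\eqref{eq:gain}--\eqref{eq:inc} hold for $\bm\Phi$. Applying Lemma \ref{lm:prod}
to each product $M_{ij}u_j$ then gives Lemma \ref{lm:K} for $K_{\bm M}$. For
$\frac{d-m_{\bm M}}2<s<\frac12$, Lemma \ref{lm:reg} shows that $\bm M$ is a
centered Gaussian element of $X_s^{d\times d}$. By Lemma \ref{lm:key},
$I-\chi K_{\bm M}$ is almost surely invertible on $(H^s)^d$. The proofs of
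Theorems \ref{tm:LS} and \ref{tm:H} use nothing about the equation beyond these
facts and (G3), so they apply word for word.
\end{proof}

\begin{remark}
Randomness is essential in Theorem \ref{tm:E}, since uniqueness can fail for a
real $\bm M\in C_0^\infty$. Take $\mu=1$ and $\lambda=-1$, so that
$\Delta^*=\Delta$. Let $0\le g\in C_0^\infty$ be nonzero, with support so small
that $w=\Phi_k*g$ has positive real part on it. Put $c=g/(k^2w)$ there and $c=0$
elsewhere, and set
\[
\bm M=\begin{pmatrix}\operatorname{Re}c&-\operatorname{Im}c\\
\operatorname{Im}c&\operatorname{Re}c\end{pmatrix},\qquad
\bm u=w\begin{pmatrix}1\\-{\rm i}\end{pmatrix},
\]
padded with zeros if $d=3$. Then $\bm M\bm u=c\bm u$, and $\bm u$ is a nonzero
radiating solution of \eqref{eq:E} with $\bm f=0$.
\end{remark}

\appendix

\section{All acoustic wavenumbers at once}

The proofs of the main theorems are complete. The following supplement does use
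unique continuation. The multiplier bound in its first step is known from
\cite{CHL19}. Its last step is the classical Carleman argument with a linear
weight and Poincar\'e's inequality (cf. \cite{BU02}), carried out in $H^{-s}$.

\begin{proposition}
The null sets in Theorems \ref{tm:LS} and \ref{tm:H} can be chosen
independently of $k>0$.
\end{proposition}

\begin{proof}
Fix $s\in(\frac{d-m_\rho}2,\frac12)$ and put $J^s=(1-\Delta)^{s/2}$.

\emph{Step 1.} Let $G$ be the convolution kernel of $J^{-s}$ and let
$g=G*\rho$, which lies in $L^2$ almost surely. Since $G\in H^{-m_\rho/2}$,
\eqref{eq:var} shows that the values $g_\epsilon(x)$ of the mollifications of
$g$ are centered Gaussian variables with variance bounded uniformly in $x$ and
$\epsilon$. Their moments of order $p=d/s$ are then bounded too, and Fatou's
lemma gives $g\in L^p_{loc}$ almost surely. All derivatives of $G$ decay rapidly
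at infinity, hence so does $g$, and $g\in L^p$.

Let $\frac1r=\frac12-\frac sd$, so that $H^s\subset L^r$ and
$\frac1{p'}:=1-\frac1p=\frac12+\frac1r$. The Kato--Ponce inequality
\cite[Theorem 1]{GO14} states that, for Schwartz functions,
\[
\|J^s(v\varphi)\|_{L^{p'}}\lesssim
\|v\|_s\|\varphi\|_{L^r}+\|v\|_{L^r}\|\varphi\|_s.
\]
As $\langle\rho v,\varphi\rangle=\int gJ^s(v\varphi)\,dx$, almost surely
\begin{equation}\label{eq:mult}
\|\rho v\|_{-s}\lesssim\|g\|_{L^p}\|v\|_s\quad\text{for all }v\in H^s.
\end{equation}
Fix such a realization and any $k>0$. By the Fredholm alternative, it suffices
to show that $I-\chi K_\rho$ is injective on $H^s$.

\emph{Step 2.} Let $w=\chi K_\rho w$ and $u=K_\rho w$. Then $\chi u=w$, and $u$
solves \eqref{eq:H}--\eqref{eq:RCH} with $f=0$. Iterating Lemma \ref{lm:K}(i)
gives $u\in H^1_{loc}$. Test the equation with $\chi^2\bar u$. The number
$\langle\rho w,\bar w\rangle$ is real by \eqref{eq:mult} and density, so
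$\operatorname{Im}\int\bar u\nabla u\cdot\nabla(\chi^2)\,dx=0$. The flux
$\operatorname{Im}\int_{|x|=R}\bar u\,\partial_{|x|}u\,dS$ is the same for all
spheres outside $B$, and hence it vanishes. By Rellich's theorem, a radiating
solution with zero flux is zero in the exterior of the ball
(cf. \cite[Chapters 2 and 3]{CK13}). Thus $u$ is supported in $B$.

\emph{Step 3.} For $t\ge\max(1,k)$, the function $v=e^{tx_1}u$ satisfies
$Pv=-k^2\rho v$, where $P$ has the symbol
$P(\xi)=t^2+k^2-|\xi|^2-2{\rm i}t\xi_1$. We have $2t|\xi_1|\le|P(\xi)|$, and
$|\xi|\le|P(\xi)|$ when $|\xi|\ge2t$. Hence
\[
t^{1-2s}\jp\xi^{2s}\le t+\jp\xi\le4t+|P(\xi)|.
\]
If $\ell$ exceeds the diameter of $\operatorname{supp}\chi$, then
$v=\chi\int_0^\ell\partial_1v(\cdot-he_1)\,dh$, and so
$t\|v\|_{-s}\lesssim t\|\partial_1v\|_{-s}\le\|Pv\|_{-s}$. With
\eqref{eq:mult} we obtain
\[
t^{1-2s}\|v\|_s\le4t\|v\|_{-s}+\|Pv\|_{-s}\lesssim\|Pv\|_{-s}\lesssim\|v\|_s,
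\]
with constants independent of $t$. For large $t$ this forces $v=0$, so $w=0$.
\end{proof}

\end{document}
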